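\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=\textnormal{(\arabic*)},itemsep=0pt,topsep=5pt}
\numberwithin{equation}{section}

\newcommand{\plainfootnote}[1]{\begingroup
 \renewcommand{\thefootnote}{}\footnotetext{#1}\endgroup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sphere}{\widehat{\mathbb C}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Phyp}{P_{\mathrm{hyp}}}
\newcommand{\Mhyp}{\mathscr M_{\mathrm{hyp}}}
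\newcommand{\cB}{\overline B}

\title{\Large\bfseries Shrinking targets for non-uniformly hyperbolic rational maps via Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational map with no neutral cycles which is either summable
with exponent one, or an at most finitely renormalizable polynomial with
large derivatives. Ji recently proved that, for a safe point $y$ of the
Julia set, the points whose $n$-th iterate is $e^{-\tau n}$-close to $y$
for infinitely many $n$ form a set of Hausdorff dimension $s_\tau$, the
root of $\Phyp(s)=\tau s$. He also proved that $s_\tau$ is a lower bound
for every $y$ in the Julia set that is not postcritical. We give a short
proof of this theorem. In place of univalent inverse branches we use sets
that an iterate maps over the whole Julia set with a controlled Lipschitz
constant. The control comes from Montel's theorem, applied one iterate
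before a ball around the target first covers the Julia set. No visits to
critical points have to be counted, and the lower bound is obtained for
postcritical targets as well.
\end{abstract}
\plainfootnote{ }
\plainfootnote{\textit{2020 Mathematics Subject Classification:} 37F35, 37C45, 37F10.}
\plainfootnote{\textit{Keywords:} Shrinking targets, Hausdorff dimension,
Julia sets, hyperbolic pressure, normal families.}

\section{Introduction}\label{sec:introduction}

Consider a map $f$ of a separable metric space $(X,d)$ to itself, and a
point $y$ in the support of an ergodic invariant probability measure.
Almost every orbit then accumulates at $y$. The shrinking target problem
asks how many orbits do so at a prescribed speed. For an exponential
speed with rate $\tau>0$, the set in question is
\[
 W_\tau(f,y)=\bigl\{x\in X: d(f^n(x),y)<e^{-\tau n}
 \text{ for infinitely many }n\ge1\bigr\}.
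\]
This set is usually null, and its size is measured by its Hausdorff
dimension.

The question goes back to Hill and Velani~\cite{HV95,HV97}. For a rational
map that is expanding on its Julia set $J(f)$ and for $y\in J(f)$, they
identified $\dim_H W_\tau(f,y)$ as the root of
$P(f|_{J(f)},-s\log|Df|)=\tau s$, where $P$ is the topological pressure.
Related formulas were later found for conformal iterated function
systems~\cite{Urbanski} and for countable Markov maps~\cite{Reeve}. The
survey~\cite{HHL} describes the present state of the subject.

Ji~\cite{Ji} extended the formula to two classes of rational maps which
may have recurrent critical points in $J(f)$. His main step is to find an
inverse branch that sends a fixed disk into $B(y,r)$ and has derivative
at least a constant times $r^{1+\epsilon}$. Following Li and
Shen~\cite{LS08}, he uses backward contraction and quasi-chains to bound
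the number of critical pullbacks and the loss of shape at each of them.
He then extracts a univalent branch by the Riemann--Hurwitz formula and
inserts it into a non-autonomous conformal iterated function system.

In this article we show that this analysis can be bypassed. A lower bound
for the dimension needs only that the forward iterates be onto and
Lipschitz, and critical points do no harm to either property. We obtain
the required Lipschitz bound from Montel's theorem.

\subsection{Statement of results}\label{subsec:results}

From now on $f:\sphere\to\sphere$ is a rational map of degree at least
two, $J=J(f)$ is its Julia set, and $\Crit(f)$ is its set of critical
points. We measure distances and derivatives in the spherical metric
$|dz|/(1+|z|^2)$. Open and closed balls are written $B(z,r)$ and
$\cB(z,r)$; they are geodesically convex when $r<\pi/4$. We put
$L=\max_{\sphere}|Df|>1$, so that $f$ is $L$-Lipschitz.

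\begin{definition}[\cite{P18}]\label{def:safe}
A point $y\in J$ is {\it safe} if, for each $\sigma>0$, the ball
$B(y,e^{-\sigma n})$ is disjoint from $\bigcup_{k=1}^nf^k(\Crit(f))$ for
all large $n$.
\end{definition}

Let $\mathscr H$ consist of the nonempty compact sets $K\subset J$ with
$f(K)\subset K$ that are {\it uniformly expanding}, meaning that
$|Df^n|\ge C\lambda^n$ on $K$ for some $C>0$, $\lambda>1$ and all
$n\ge1$. Let $\Mhyp$ consist of the ergodic invariant probability
measures carried by such sets. The entropy of $\mu\in\Mhyp$ is denoted by
$h_\mu$, and its Lyapunov exponent by
$\chi_\mu=\int\log|Df|\,d\mu\in(0,\log L]$. The {\it hyperbolic pressure}
at $s\ge0$ is
\begin{equation}\label{eq:pressure}
 \Phyp(s)=\sup_{K\in\mathscr H}P(f|_K,-s\log|Df|)
 =\sup_{\mu\in\Mhyp}(h_\mu-s\chi_\mu),
\end{equation}
where the second equality is the variational principle. For $\tau>0$ let
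\begin{equation}\label{eq:stau}
 s_\tau=\sup_{\mu\in\Mhyp}\frac{h_\mu}{\chi_\mu+\tau}.
\end{equation}

We prove the main theorem of~\cite{Ji} in the following form.

\begin{theorem}\label{thm:main}
Suppose that $f$ has no neutral cycles and that one of the following holds:
\begin{enumerate}
\item $f$ is an at most finitely renormalizable polynomial, and
$|Df^n(f(c))|\to\infty$ for each $c\in\Crit(f)\cap J$;
\item $\sum_{n\ge0}|Df^n(f(c))|^{-1}<\infty$ for each $c\in\Crit(f)\cap J$.
\end{enumerate}
Let $\tau>0$. Then $s_\tau$ lies in $(0,2)$ and is the only solution of
$\Phyp(s)=\tau s$, and
\[
 \dim_H W_\tau(f,y)\ge s_\tau\quad\text{for every }y\in J.
\]
If $y$ is safe, then $\dim_H W_\tau(f,y)=s_\tau$.
\end{theorem}

Renormalization is understood as in~\cite{RLS} and~\cite{Ji}; it enters
only through Fact~\ref{fact:shrinking}. In~\cite{Ji} the lower bound is
proved for $y\notin\bigcup_{n\ge1}f^n(\Crit(f))$. An example given there,
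which we do not revisit, shows that equality can fail at unsafe targets.

The lower bound comes from a statement about arbitrary rational maps. For
$y\in J$ and $n\ge0$, define the {\it covering radius}
\[
 \rho_n(y)=\sup_{w\in J}\dist\bigl(y,f^{-n}(w)\bigr).
\]
Equivalently,
\begin{equation}\label{eq:radius}
 f^n(\cB(y,r))\supset J\iff r\ge\rho_n(y).
\end{equation}
Since $J$ has more than one point, $\rho_n(y)>0$.

\begin{theorem}\label{thm:general}
Let $f$ be any rational map of degree at least two. If $y\in J$ and
$\epsilon>0$ satisfy $\sum_n\rho_n(y)^\epsilon<\infty$, then
$\dim_H W_\tau(f,y)\ge s_{(1+\epsilon)\tau}$ for every $\tau>0$.
\end{theorem}

\subsection{Outline of the proof}

Write $\rho_n=\rho_n(y)$. On any ball around $y$ of radius less than
$\rho_{n-1}$, the map $f^{n-1}$ omits a point of $J$. By Montel's theorem
this gives
\[
 |Df^n|\le\frac{C}{\rho_{n-1}-\rho_n}\quad\text{on }\cB(y,\rho_n).
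\]
If $\sum\rho_n^\epsilon$ converges, the gap $\rho_{n-1}-\rho_n$ exceeds
$C\rho_n^{1+\epsilon}$ infinitely often. Hence there are arbitrarily small
balls $\cB(y,r)$ which an iterate maps over $J$ with Lipschitz constant
$r^{-1-\epsilon}$. A sequence of radii is enough, because the target has
to be hit only along a sequence of times.

We call a compact set that an iterate maps over $J$ a {\it block}. Blocks
can be visited in any order, and their Lipschitz constants multiply along
the way. The definition of pressure supplies a finite family of disjoint
blocks. We let an orbit choose freely among them for a long time, send it
through a target ball, and repeat. Orbits with different choices are
separated at some time, so the Lipschitz bounds keep their initial points
apart. This gives the dimension estimate.

Besides classical tools, we quote two results, both of which are also
used in~\cite{Ji}. One is the tree pressure formula, needed for the upper
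bound. The other is the polynomial shrinking theorem of Rivera-Letelier
and Shen~\cite{RLS}, which we apply with every exponent, while~\cite{Ji}
applies it with exponent one. It bounds pullbacks from above and serves
only to show that $\sum\rho_n^\epsilon$ converges. The opposite kind of
estimate, which limits the expansion near the target and is the main
difficulty in~\cite{Ji}, is proved here in Section~\ref{sec:target}. No
result of~\cite{Ji} is used.

Several ideas are borrowed. Alternating long free stretches with single
visits to the target, at a loss of $r^\epsilon$, is the plan
of~\cite{Ji}, which builds on~\cite{HV97}. Our proof of the upper bound is
the one in~\cite{Ji}. Lemma~\ref{lem:montel} is a standard use of normal
families. The selection of large gaps is in the spirit of Borel's growth
lemma~\cite[Chapter~2]{Hayman}, and giving up a thin annulus to control a
derivative recalls the shrinking neighborhoods of~\cite{Prz98}.

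Section~\ref{sec:target} constructs blocks around the target.
Section~\ref{sec:dimension} constructs the free blocks and estimates the
dimension. Both theorems are deduced in Section~\ref{sec:proofs}.

\section{Covering radii and target blocks}\label{sec:target}

In this section and the next, $f$ is an arbitrary rational map of degree
at least two.

\begin{definition}\label{def:block}
A compact set $A\subset\sphere$ is a {\it block} with {\it time} $n\ge1$
and {\it cost} $\lambda\ge1$ if $f^n(A)\supset J$ and
\[
 d(f^n(z),f^n(z'))\le\lambda\,d(z,z')\quad\text{for all }z,z'\in A.
\]
\end{definition}

The map $f^n$ need not be injective on $A$. Our key estimate is the
following.

\begin{proposition}[Target blocks]\label{prop:target}
Let $y\in J$ and $\epsilon>0$, write $\rho_n=\rho_n(y)$, and suppose that
$\sum_n\rho_n^\epsilon<\infty$. Then for infinitely many $n$ the ball
$\cB(y,\rho_n)$ is a block with time $n$ and cost $\rho_n^{-1-\epsilon}$.
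\end{proposition}

\subsection{Preparations}

The set $J$ is compact, infinite and completely invariant, and every open
set meeting $J$ is mapped over $J$ by all large
iterates~\cite[Sections~4 and~14]{Milnor}. By compactness, for each
$\delta>0$ there is an integer $m=m(\delta)\ge1$ such that
\begin{equation}\label{eq:onto}
 f^m(B(x,\delta))\supset J\quad\text{for every }x\in J.
\end{equation}

\begin{lemma}\label{lem:montel}
There is $C_0>0$, depending only on $f$, with the following property. If
$n\ge0$, $z\in\sphere$, $0<t\le1$, and $f^n(B(z,t))$ does not contain
$J$, then $|Df^n(z)|\le C_0/t$.
\end{lemma}

\begin{proof}
Fix pairwise disjoint closed balls $D_1,D_2,D_3$ centered in $J$, and $m$
such that $f^m(D_i)\supset J$ for each $i$. Let $\mathcal G$ be the family
of holomorphic maps from the unit disk to $\sphere$ that omit at least one
point of each $D_i$. The M\"obius maps taking a triple in
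$D_1\times D_2\times D_3$ to $(0,1,\infty)$ form a compact set, so
$\mathcal G$ is normal by Montel's theorem. Hence there is $C\ge1$ with
$|Dg(0)|\le C$ for all $g\in\mathcal G$. Put $C_0=CL^m$.

If $n<m$, then $|Df^n(z)|\le L^m\le C_0/t$. Let $n\ge m$ and pick
$w\in J\setminus f^n(B(z,t))$. Each $D_i$ contains a point of
$f^{-m}(w)$, and $f^{n-m}$ omits this point on $B(z,t)$. Let $R$ be a
rotation of the sphere with $R(0)=z$. Then
$\zeta\mapsto f^{n-m}(R(t\zeta))$ belongs to $\mathcal G$. Thus
$t|Df^{n-m}(z)|\le C$, and $|Df^n(z)|\le C_0/t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:target}}

\begin{proof}
Put $C_1=LC_0$ and $b_n=C_1\rho_n^{1+\epsilon}$. We claim that
\begin{equation}\label{eq:gap}
 \rho_{n-1}>\rho_n+b_n
\end{equation}
for infinitely many $n$. If not, there is $k$ such that
$\rho_{n-1}\le\rho_n(1+C_1\rho_n^\epsilon)$ for all $n>k$. Multiplying
these inequalities gives
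\[
 0<\rho_k\le\rho_n\exp\Bigl(C_1\sum_{i>k}\rho_i^\epsilon\Bigr)
 \quad\text{for all }n>k,
\]
which is impossible because $\rho_n\to0$.

Take $n$ satisfying~\eqref{eq:gap} and so large that $\rho_n<\pi/4$ and
$b_n\le1$. For $z\in\cB(y,\rho_n)$ we have
$B(z,b_n)\subset\cB(y,\rho_n+b_n)$. By~\eqref{eq:radius}
and~\eqref{eq:gap}, the image of this ball under $f^{n-1}$ does not
contain $J$. Lemma~\ref{lem:montel} gives
\[
 |Df^n(z)|\le L|Df^{n-1}(z)|\le\frac{LC_0}{b_n}=\rho_n^{-1-\epsilon}.
\]
As $\cB(y,\rho_n)$ is convex, $f^n$ is $\rho_n^{-1-\epsilon}$-Lipschitz on
it. Finally, $f^n(\cB(y,\rho_n))\supset J$ by~\eqref{eq:radius}.
\end{proof}

\section{Dimension estimates from blocks}\label{sec:dimension}

\subsection{Free blocks}

\begin{lemma}\label{lem:free}
Let $s,\gamma>0$ satisfy $\Phyp(s)>\gamma$. Then there are pairwise
disjoint blocks $A_1,\ldots,A_M$, with a common time $q$ and with costs
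$\lambda_1,\ldots,\lambda_M$, such that
$\sum_{i=1}^M\lambda_i^{-s}>e^{\gamma q}$.
\end{lemma}

\begin{proof}
Choose $K\in\mathscr H$ with $P(f|_K,-s\log|Df|)>\gamma$, and an iterate
$g=f^\ell$ with $|Dg|>2$ on $K$. By~\cite[Theorem~9.8]{Walters}, there is
$\eta>0$ such that
\[
 P(g|_K,-s\log|Dg|)=\ell\,P(f|_K,-s\log|Df|)>\ell\gamma+(s+1)\eta.
\]
Fix $\delta>0$ small enough for the following two statements to hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For each $x\in K$, the map $g$ is $e^\eta|Dg(x)|$-Lipschitz on
$\cB(x,\delta)$, and $g(\cB(x,\delta))\supset\cB(g(x),\delta)$.
\item For arbitrarily large $n$ there is a finite set $E\subset K$ such
that $\max_{0\le k<n}d(g^k(x),g^k(x'))>2\delta$ for distinct $x,x'\in E$,
and
\[
 \sum_{x\in E}|Dg^n(x)|^{-s}>e^{n(\ell\gamma+(s+1)\eta)}.
\]
\end{enumerate}
Here (a) follows from the compactness of $K$, the continuity of $|Dg|$ and
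the inverse function theorem, and (b) is the definition of pressure by
separated sets.

For $n$ and $E$ as in (b), consider the pairwise disjoint compact sets
\[
 A_x=\{z\in\sphere:d(g^k(z),g^k(x))\le\delta\text{ for }0\le k<n\},
 \qquad x\in E.
\]
Applying (a) at $x,g(x),\ldots,g^{n-1}(x)$ shows that $g^n$ is
$e^{n\eta}|Dg^n(x)|$-Lipschitz on $A_x$ and that
$g^n(A_x)\supset\cB(g^n(x),\delta)$. With $m=m(\delta)$
from~\eqref{eq:onto}, each $A_x$ is therefore a block with time
$q=\ell n+m$ and cost $\lambda_x=L^me^{n\eta}|Dg^n(x)|$. By (b),
\[
 \sum_{x\in E}\lambda_x^{-s}>L^{-ms}e^{n(\ell\gamma+\eta)}
 =e^{\gamma q}\cdot L^{-ms}e^{-\gamma m}e^{n\eta}.
\]
Since $m$ does not depend on $n$, this exceeds $e^{\gamma q}$ for large $n$.
\end{proof}

\subsection{The pressure equation and the lower bound}

\begin{lemma}\label{lem:root}
Let $\tau>0$. For $s\ge0$, the numbers $\Phyp(s)-\tau s$ and $s_\tau-s$
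have the same sign, and one vanishes exactly when the other does. Moreover,
$0<s_\tau<2$, and $s_{\theta\tau}\ge s_\tau/\theta$ for $\theta\ge1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pressure},
\[
 \Phyp(s)-\tau s=\sup_{\mu\in\Mhyp}(\chi_\mu+\tau)
 \Bigl(\frac{h_\mu}{\chi_\mu+\tau}-s\Bigr).
\]
The first factor lies between $\tau$ and $\tau+\log L$, and the second has
supremum $s_\tau-s$. This proves the first assertion. We have $s_\tau>0$
because $\Phyp(0)=\log\deg f>0$ \cite[Theorem~A]{PRLS04}. Ruelle's
inequality $h_\mu\le2\chi_\mu$ \cite{Ruelle} gives
$s_\tau\le2\log L/(\tau+\log L)<2$. The last assertion follows
from~\eqref{eq:stau}, since $\chi_\mu+\theta\tau\le\theta(\chi_\mu+\tau)$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $y\in J$ and $\theta\ge1$. Suppose that there are arbitrarily small
$r>0$ for which $\cB(y,r)$ is a block with cost $r^{-\theta}$, its time
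being arbitrary. Then $\dim_H W_\tau(f,y)\ge s_{\theta\tau}$ for every
$\tau>0$.
\end{proposition}

\begin{proof}
Fix $0<s<s_{\theta\tau}$ and put $\gamma=\theta\tau s$. Then
$\Phyp(s)>\gamma$ by Lemma~\ref{lem:root}. Take $A_i$, $\lambda_i$ and $q$
from Lemma~\ref{lem:free}, and put
\[
 S=\sum_{i=1}^M\lambda_i^{-s}>e^{\gamma q}>1,\qquad
 p_i=\frac{\lambda_i^{-s}}{S}\le\frac1S<1.
\]
In particular $M\ge2$, and $\Delta=\min_{i\ne i'}\dist(A_i,A_{i'})$ is
positive. Let $\mathbb P$ be the Bernoulli measure with weights $p_i$ on
$\Sigma=\{1,\ldots,M\}^{\mathbb N}$. It has no atoms.

\smallskip
{\it Step 1. The schedule.} Put $T_0=0$. Given $T_{j-1}$, choose a block
$B_j=\cB(y,r_j)$ with cost $r_j^{-\theta}$ and some time $N_j$. Let $k_j$
be the largest integer such that $r_j<e^{-\tau(T_{j-1}+qk_j)}$. By
maximality,
\[
 r_j^{-\theta s}\le e^{\gamma(T_{j-1}+q)}\,(e^{\gamma q})^{k_j}.
\]
Now $k_j\to\infty$ as $r_j\to0$, and $e^{\gamma q}<S$. So we may take
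$r_j$ small enough that $k_j\ge1$ and
\begin{equation}\label{eq:pay}
 r_j^{-\theta s}\le S^{k_j}.
\end{equation}
Put $t_j=T_{j-1}+qk_j$ and $T_j=t_j+N_j$.

This divides time into consecutive slots. The interval $[T_{j-1},T_j)$
consists of $k_j$ {\it free} slots of length $q$, followed by one
{\it target} slot of length $N_j$ which starts at $t_j$. Let
$0=u_1<u_2<\cdots$ be the starting times of all the free slots.

\smallskip
{\it Step 2. The points.} For each $\omega\in\Sigma$ there is
$x_\omega\in J$ such that
\begin{equation}\label{eq:itinerary}
 f^{u_l}(x_\omega)\in A_{\omega_l}\quad(l\ge1),\qquad
 f^{t_j}(x_\omega)\in B_j\quad(j\ge1).
\end{equation}
Indeed, a block with time $n$ contains an $f^n$-preimage of every point of
$J$, and this preimage lies in $J$. The length of each slot is the time of
the block assigned to it. Working backwards from slot to slot, we can
therefore satisfy any finite number of the
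conditions~\eqref{eq:itinerary}. They are closed conditions, so by
compactness some point of $J$ satisfies them all. Fix one such point
$x_\omega$. Since $r_j<e^{-\tau t_j}$ for every $j$, we have
$x_\omega\in W_\tau(f,y)$.

\smallskip
{\it Step 3. Separation.} Suppose that $\omega$ and $\omega'$ agree in
their first $l\ge0$ symbols and differ in the next. The time before
$u_{l+1}$ consists of $l$ free slots and some number $j\ge0$ of target
slots, where $k_1+\cdots+k_j\le l$. At the start of each of these slots
the orbits of $x_\omega$ and $x_{\omega'}$ lie in the same block. At time
$u_{l+1}$ they lie in different blocks $A_i$. Hence
\[
 \Delta\le d\bigl(f^{u_{l+1}}(x_\omega),f^{u_{l+1}}(x_{\omega'})\bigr)
 \le\lambda_{\omega_1}\cdots\lambda_{\omega_l}\,
 (r_1\cdots r_j)^{-\theta}\,d(x_\omega,x_{\omega'}).
\]
By~\eqref{eq:pay}, $(r_1\cdots r_j)^{-\theta s}\le S^l$. Raising to the
power $s$, we obtain
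\begin{equation}\label{eq:mass}
 p_{\omega_1}\cdots p_{\omega_l}\le\Delta^{-s}d(x_\omega,x_{\omega'})^s.
\end{equation}

{\it Step 4. Mass distribution.} For $U\subset\sphere$ let
$\Sigma_U=\{\omega:x_\omega\in U\}$. If $\Sigma_U$ has at most one
element, it is $\mathbb P$-null. Otherwise, let $l$ be the length of the
longest prefix common to all its elements. Two of them differ at place
$l+1$, so by~\eqref{eq:mass} the cylinder of this prefix has measure at
most $\Delta^{-s}(\diam U)^s$. In both cases, $\Sigma_U$ has outer measure
at most $\Delta^{-s}(\diam U)^s$.

If countably many sets $U_i$ cover $W_\tau(f,y)$, then the sets
$\Sigma_{U_i}$ cover $\Sigma$. Therefore
$\sum_i(\diam U_i)^s\ge\Delta^s$. This proves
$\dim_H W_\tau(f,y)\ge s$, and we let $s\uparrow s_{\theta\tau}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
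Since $\rho_n(y)\to0$, Proposition~\ref{prop:target} gives the hypothesis
of Proposition~\ref{prop:lower} with $\theta=1+\epsilon$.
\end{proof}

For Theorem~\ref{thm:main} we use the following published results.

\begin{fact}[Polynomial shrinking {\cite[Theorem~A]{RLS}}]\label{fact:shrinking}
Let $f$ satisfy the hypotheses of Theorem~\ref{thm:main}. For each
$\beta>0$ there are $\delta,C>0$ such that, for all $x\in J$ and $n\ge1$,
the component of $f^{-n}(B(f^n(x),\delta))$ containing $x$ has diameter
at most $Cn^{-\beta}$.
\end{fact}

In~\cite{RLS} this is stated for maps without neutral cycles that are
backward contracting and expanding away from critical points. That
conditions (1) and (2) imply these two properties is recorded
in~\cite[Section~2.1]{RLS}, on the basis of~\cite{KvS,LS10,Prz98,RL}. If
$J$ contains no critical point, then $f$ is hyperbolic and the components
shrink exponentially.

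\begin{fact}[Tree pressure {\cite{Prz99,PRLS04}; see \cite[Theorem~2.2]{P18}}]\label{fact:tree}
For every rational map $f$ of degree at least two, every safe $y\in J$ and
every $s>0$,
\[
 \limsup_{n\to\infty}\frac1n\log\sum_{z\in f^{-n}(y)}|Df^n(z)|^{-s}
 \le\Phyp(s).
\]
\end{fact}

The cited theorem gives equality, with the supremum
in~\eqref{eq:pressure} taken over isolated sets $K$. We need only the
inequality.

We also use the Koebe distortion theorem in its spherical
form~\cite[Section~2.4]{PRL07}. There are $r_{\mathrm K},C_{\mathrm K}>0$,
depending only on $f$, such that for $y\in J$, $0<r<r_{\mathrm K}$ and any
holomorphic inverse branch $\phi$ of an iterate of $f$ on $B(y,2r)$,
\begin{equation}\label{eq:koebe}
 \diam\phi(B(y,r))\le C_{\mathrm K}\,r\,|D\phi(y)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $s_\tau$ are in Lemma~\ref{lem:root}.

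\smallskip
{\it The lower bound.} Let $y\in J$ and $\epsilon>0$. Take $\delta$ and
$C$ from Fact~\ref{fact:shrinking} with $\beta=2/\epsilon$, and take
$m=m(\delta)$ from~\eqref{eq:onto}. The component of
$f^{-n}(B(f^n(y),\delta))$ containing $y$ lies in $\cB(y,Cn^{-\beta})$.
It is mapped onto $B(f^n(y),\delta)$ by $f^n$, and hence over $J$ by
$f^{n+m}$. Thus $\rho_{n+m}(y)\le Cn^{-2/\epsilon}$, and
$\sum_n\rho_n(y)^\epsilon<\infty$. By Theorem~\ref{thm:general} and
Lemma~\ref{lem:root},
\[
 \dim_H W_\tau(f,y)\ge s_{(1+\epsilon)\tau}\ge\frac{s_\tau}{1+\epsilon}.
\]
Letting $\epsilon\downarrow0$ gives the lower bound.

\smallskip
{\it The upper bound.} Let $y$ be safe and $s>s_\tau$. Apply
Definition~\ref{def:safe} with $\sigma=\tau/2$. There is $n_0$ such that,
for $n\ge n_0$, we have $e^{-\tau n}<r_{\mathrm K}$ and the disk
$B(y,2e^{-\tau n})$ contains no critical value of $f^n$. All inverse
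branches of $f^n$ are then defined on this disk. By~\eqref{eq:koebe},
$f^{-n}(B(y,e^{-\tau n}))$ is a union of sets $U_{n,z}$, indexed by
$z\in f^{-n}(y)$, with
$\diam U_{n,z}\le C_{\mathrm K}e^{-\tau n}|Df^n(z)|^{-1}$.
Since $\Phyp(s)<\tau s$ by Lemma~\ref{lem:root}, Fact~\ref{fact:tree} gives
\[
 \sum_{n\ge n_0}\sum_{z\in f^{-n}(y)}(\diam U_{n,z})^s
 \le C_{\mathrm K}^s\sum_{n\ge n_0}e^{-\tau sn}
 \sum_{z\in f^{-n}(y)}|Df^n(z)|^{-s}<\infty.
\]
For each $N\ge n_0$, the sets $U_{n,z}$ with $n\ge N$ cover
$W_\tau(f,y)$. The tails of the series tend to zero, so $W_\tau(f,y)$ has
$s$-dimensional Hausdorff measure zero. As $s>s_\tau$ was arbitrary,
$\dim_H W_\tau(f,y)\le s_\tau$.
\end{proof}

\end{document}
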